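\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\PU}{\mathsf{PU}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fg}{\mathfrak{g}}
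\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Infinitely many even-dimensional manifolds with $\Ric_2>0$]{Infinitely many even-dimensional manifolds with positive second intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that closed simply connected $14$-manifolds with $\Ric_2>0$ realize infinitely many homotopy types, even under the uniform bounds $\Ric_2\geq1$ and $0\leq\sec\leq\Lambda$. Thus, the finiteness theorem of Klingenberg and Cheeger for even-dimensional pinched manifolds does not extend to the first curvature condition below $\sec>0$. Under the same bounds, we find infinitely many rational homotopy types in dimension $13$. All of these examples, as well as a metric with $\Ric_2>0$ on the manifold of complete flags in $\C^4$, are quotients of a single inhomogeneous metric on $\SU(4)$.
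\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $n\geq3$. It has \emph{positive second intermediate Ricci curvature}, written $\Ric_2>0$, if
\begin{equation*}
\sec_g(x,y)+\sec_g(x,z)>0
\end{equation*}
for all orthonormal $x,y,z\in T_pM$ and all $p\in M$. We write $\Ric_2\geq\delta$ if these sums are at least $\delta$. Among the conditions $\Ric_k>0$, which lead from $\sec>0$ (for $k=1$) to $\Ric>0$ (for $k=n-1$), this is the strongest one after $\sec>0$.

Aloff and Wallach \cite{aw}, Eschenburg \cite{esch} and Bazaikin \cite{baz} found infinitely many simply connected positively curved manifolds in dimensions $7$ and $13$. Whether this can happen in an \emph{even} dimension is a long-standing problem. To our knowledge, it has also remained open for $\Ric_2>0$. The simply connected examples with $\Ric_2>0$ of DeVito, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'iguez-V\'azquez \cite{ddgr} occupy dimensions $10$ through $14$, but they are infinite in number only in dimension $13$. The infinite families with small $k$ in the earlier work \cite{dgm} are odd-dimensional as well.

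In this note we settle the problem for $\Ric_2>0$, together with the corresponding problem for rational homotopy types. Let $\sK=\sS(\U(3)\times\U(1))\subset\SU(4)$, and call an element $i\diag(a_1,a_2,a_3,a_4)\in\su(4)$ \emph{admissible} if $a_1,a_2,a_3>0$.

\begin{thm}
There is a right $\sK$-invariant metric on $\SU(4)$ that induces a metric with $\sec\geq0$ and $\Ric_2>0$ on $\SU(4)/\sH$, for every closed subgroup $\sH\subset\sK$ whose Lie algebra contains an admissible element. Moreover, there are constants $\Lambda$ and $D$ such that the closed simply connected manifolds with
\begin{equation}\label{eq:bounds}
\Ric_2\geq1,\qquad 0\leq\sec\leq\Lambda,\qquad \diam\leq D
\end{equation}
realize:
\begin{itemize}
\item[(i)] infinitely many homotopy types in dimension $14$;
\item[(ii)] infinitely many rational homotopy types in dimension $13$.
\end{itemize}
\end{thm}

The manifolds in (i) are of the form $\SU(4)/\sS^1$, and those in (ii) are of the form $\SU(4)/\sT^2$. Taking $\sH$ to be the maximal torus, we also get $\Ric_2>0$ on the $12$-dimensional manifold of complete flags in $\C^4$, which has $b_2=3$.

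The curvature condition in (i) cannot be improved. By Klingenberg \cite{kling}, a closed simply connected even-dimensional manifold with $0<\sec\leq\Lambda$ has injectivity radius at least $\pi/\sqrt\Lambda$. If also $\diam\leq D$, then Cheeger's finiteness theorem \cite{cheegerfin,peters} leaves only finitely many diffeomorphism types in each dimension. Statement (i) shows that this conclusion fails for metrics with $\sec\geq0$ as soon as each tangent direction is allowed to lie in one flat plane. It does not decide the problem for $\sec>0$, where an infinite family would need to have degenerating curvature or diameter bounds.

Statement (ii) is related to a question of Grove \cite{grove}, who asked if a lower bound on sectional curvature and an upper bound on diameter leave only finitely many rational homotopy types of closed simply connected $n$-manifolds. Fang and Rong \cite{fr} gave a negative answer. Totaro \cite{totaro} then found counterexamples with $\sec\geq0$ in dimension $6$, and with $0\leq\sec\leq\Lambda$ in dimension $9$, and Herrmann \cite{herrmann} found homogeneous ones. By (ii), the answer remains negative if one adds the bound $\Ric_2\geq1$. For comparison, the infinitely many $13$-dimensional examples in \cite{ddgr} all have the same cohomology ring.

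Our metric is obtained by \emph{Cheeger deformations} \cite{cheeger}, which shrink a nonnegatively curved metric along the orbits of a group of isometries. Eschenburg \cite{esch} used such a deformation of $\SU(3)$ along $\U(2)$, and Wilking \cite{wilking} introduced the idea of deforming a Lie group from both sides, along chains of subgroups, in order to obtain positive curvature almost everywhere. We use the same class of metrics. The last deformation in our chain is along the diagonal $\SO(3)\subset\SO(4)$. This is the deformation studied on $S^2\times S^2$ by M\"uter \cite{mueter}, which Wilking observed to give $\Ric_2>0$ on $S^3\times S^3$, see \cite{dgm}. The examples in \cite{ddgr} are quotients of homogeneous metrics with $\Ric_2>0$, a class that is quite restricted, see also \cite{ddgrnormal}. What is new here is a choice of two chains that controls the flat planes at \emph{every} point, although neither chain does so by itself.

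The argument has three steps. First, we deform a bi-invariant metric on $\SU(4)$ from the right along $\U(3)$, and from the left along $\SO(5)\supset\SO(4)\supset\SO(3)$, using the isomorphism $\su(4)\cong\so(6)$. A flat plane then gives rise to a pair of matrices satisfying five commutation relations (Proposition~\ref{prop:flat}). Second, we fix one matrix of the pair and solve for the other. The left chain forces the solutions to commute with each other, unless the fixed matrix has rank $2$ in $\so(6)$ (Proposition~\ref{prop:left}). The right chain and the admissible element take care of this exception, and also prevent the solutions from filling a Cartan subalgebra (Proposition~\ref{prop:key}). Since $\SU(4)$ has rank $3$, this gives $\Ric_2>0$. Third, admissibility is an open condition, so $\sH$ can vary while the curvature bounds stay uniform.

These steps occupy Sections~\ref{sec:cheeger}, \ref{sec:count} and \ref{sec:top}, respectively. Section~\ref{sec:remarks} discusses the sharpness of the construction, and Section~\ref{sec:other} lists further examples.

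\section{First step: two-sided Cheeger deformation}\label{sec:cheeger}

The construction in this section is standard, cf.\ \cite{cheeger,wilking}. We present it as a single Riemannian submersion, from which all the curvature information we need can be read off.

\subsection{The subgroups}
Let $\sG=\SU(4)$ and $\fg=\su(4)$, with the bi-invariant metric $Q(X,Y)=-\tr(XY)$. Denote by $\varepsilon_1,\dots,\varepsilon_4$ the standard basis of $\C^4$, and set $\C^3=\varepsilon_4^\perp$. The group $\sK$ is the stabilizer of the line $\C\varepsilon_4$. For $X\in\fg$, let $X_\fk$ be its $Q$-orthogonal projection onto the Lie algebra $\fk$ of $\sK$, and let
\begin{equation*}
w(X)\in\C^3
\end{equation*}
be the orthogonal projection of $X\varepsilon_4$ onto $\C^3$. Thus $w(X)=0$ if and only if $\varepsilon_4$ is an eigenvector of $X$, that is, if and only if $X\in\fk$.

The representation $\Lambda^2\C^4$ has a real form $\R^6$, which gives a double covering $\sG\to\SO(6)$. Let $\varphi\colon\fg\to\so(6)$ be the induced isomorphism. If $X$ has eigenvalues $ix_1,\dots,ix_4$, then $\varphi(X)$ has eigenvalues
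\begin{equation*}
\pm i(x_1+x_2),\qquad \pm i(x_1+x_3),\qquad \pm i(x_1+x_4).
\end{equation*}
The rank of $\varphi(X)$ is $2$ if and only if exactly two of these three sums vanish. Since $x_1+\dots+x_4=0$, we conclude that
\begin{equation}\label{eq:rank2}
\rank\varphi(X)=2\iff X \text{ has eigenvalues } i\lambda,i\lambda,-i\lambda,-i\lambda, \text{ with } \lambda>0.
\end{equation}

Let $e_1,\dots,e_6$ be the standard basis of $\R^6$, and set $\R^j=\spa\{e_1,\dots,e_j\}$. For $j=3,4,5$, let $\sL_j\subset\sG$ be the preimage of the standard subgroup $\SO(j)\subset\SO(6)$, and let $X_j$ be the $Q$-orthogonal projection of $X\in\fg$ onto the Lie algebra of $\sL_j$. For $A\in\so(6)$, denote by $A^{(j)}\in\so(j)\subset\so(6)$ its upper left $j\times j$ block, extended by zero. As $\fg$ is simple, $\varphi$ takes $Q$ to a multiple of the trace form of $\so(6)$, and hence
\begin{equation}\label{eq:trunc}
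\varphi(X_j)=\varphi(X)^{(j)}.
\end{equation}

\subsection{The metric}
Endow $\widehat\sG=\sL_3\times\sL_4\times\sL_5\times\sG\times\sK$ with the bi-invariant metric given by $Q$ on each factor, and consider
\begin{equation*}
\Phi\colon\widehat\sG\to\sG,\qquad \Phi(l_3,l_4,l_5,p,k)=l_3\,l_4\,l_5\,p\,k.
\end{equation*}
Since $\sL_3\subset\sL_4\subset\sL_5$, the group $\sL_3\times\sL_4\times\sL_5\times\sK$ acts on $\widehat\sG$ by
\begin{equation*}
(b_3,b_4,b_5,c)\cdot(l_3,l_4,l_5,p,k)=\big(l_3b_3^{-1},\,b_3l_4b_4^{-1},\,b_4l_5b_5^{-1},\,b_5pc^{-1},\,ck\big).
\end{equation*}
This action is free and isometric, and it preserves $\Phi$. Each orbit contains exactly one point of the form $\widehat p=(1,1,1,p,1)$, so the orbits are the fibers of $\Phi$. We define $g$ to be the metric on $\sG$ for which $\Phi$ is a Riemannian submersion. It is the result of Cheeger deforming $Q$ along the right action of $\sK$, and then along the left actions of $\sL_5$, $\sL_4$ and $\sL_3$, in this order.

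Right multiplication by $\sK$ on the last factor of $\widehat\sG$ commutes with the above action, so $g$ is right $\sK$-invariant. For each closed subgroup $\sH\subset\sK$, let $g_\sH$ be the quotient metric on $\sG/\sH$. Then the composition $\widehat\sG\to\sG\to\sG/\sH$ is a Riemannian submersion.

\subsection{Curvature}
We identify the tangent spaces of $\widehat\sG$ with its Lie algebra by left translation. Given $p\in\sG$ and $X\in\fg$, set
\begin{equation}\label{eq:hat}
\widehat X=\big((\Ad_pX)_3,\,(\Ad_pX)_4,\,(\Ad_pX)_5,\,X,\,X_\fk\big)\in T_{\widehat p}\,\widehat\sG.
\end{equation}
The map $X\mapsto\widehat X$ is linear and injective. It depends on $p$, although the notation does not show this.

\begin{proposition}\label{prop:flat}
Let $\sH\subset\sK$ be a closed subgroup with Lie algebra $\fh$. The horizontal space of $\widehat\sG\to\sG/\sH$ at $\widehat p$ is $\{\widehat X: Q(X,\fh)=0\}$. If orthonormal vectors $x,y\in T_{p\sH}(\sG/\sH)$ have horizontal lifts $\widehat X,\widehat Y$, then
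\begin{equation}\label{eq:oneill}
\sec_{g_\sH}(x,y)\geq\tfrac14\big\|[\widehat X,\widehat Y]\big\|^2.
\end{equation}
Furthermore, setting $A=\varphi(\Ad_pX)$ and $B=\varphi(\Ad_pY)$, we have $[\widehat X,\widehat Y]=0$ if and only if
\begin{equation}\label{eq:five}
[X_\fk,Y_\fk]=0\qquad\text{and}\qquad [A^{(j)},B^{(j)}]=0 \quad\text{for } j=3,4,5,6.
\end{equation}
\end{proposition}

\begin{proof}
For a vector $v=(V_3,V_4,V_5,V,W)$ at $\widehat p$, we have
\begin{equation*}
p^{-1}\dd\Phi(v)=\Ad_{p^{-1}}(V_3+V_4+V_5)+V+W.
\end{equation*}
Hence $\langle\widehat X,v\rangle=Q\big(X,p^{-1}\dd\Phi(v)\big)$, that is, $X\mapsto\widehat X$ is the adjoint of $p^{-1}\dd\Phi$. The vertical space is the preimage of $\fh$ under $p^{-1}\dd\Phi$, so its orthogonal complement is the image of $\fh^\perp$ under the adjoint. The right side of \eqref{eq:oneill} is the curvature of the horizontal plane in the bi-invariant metric, so \eqref{eq:oneill} follows from the Gray--O'Neill formula \cite{oneill}. The last claim follows from \eqref{eq:trunc} and \eqref{eq:hat}, noting that the equation with $j=6$ is equivalent to $[X,Y]=0$.
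\end{proof}

\section{Second step: counting flat directions}\label{sec:count}

For fixed $p$ and $X$, the equations \eqref{eq:five} are linear in $Y$, and $Y=X$ is a solution. Our task is to show that the horizontal solutions form a space of dimension at most $2$. We begin with a familiar consequence of the positive curvature of $S^{j-1}$ and $\C P^3$.

\begin{proposition}\label{prop:rankone}
The following hold.
\begin{itemize}
\item[(a)] If $X,Y\in\fg$ satisfy $[X,Y]=0$ and $[X_\fk,Y_\fk]=0$, then $w(X)$ and $w(Y)$ are linearly dependent over $\R$.
\item[(b)] If $A,B\in\so(j)$ satisfy $[A,B]=0$ and $[A^{(j-1)},B^{(j-1)}]=0$, then $Ae_j$ and $Be_j$ are linearly dependent.
\end{itemize}
\end{proposition}

\begin{proof}
In (a), let $x=w(X)$ and $y=w(Y)$. The upper left $3\times3$ block of $[X,Y]-[X_\fk,Y_\fk]$ is $yx^*-xy^*$, so this matrix vanishes. If $x\neq0$, applying it to $x$ gives $y=\mu x$ for some $\mu\in\C$. Then $(\mu-\bar\mu)xx^*=0$, so $\mu$ is real. The same computation with real matrices proves (b).
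\end{proof}

\subsection{The left chain}
For $A\in\so(6)$, consider the linear subspace
\begin{equation*}
C(A):=\big\{B\in\so(6):[A^{(j)},B^{(j)}]=0\text{ for } j=3,4,5,6\big\}.
\end{equation*}
It contains $A$, and all of its elements commute with $A$. We call a subspace \emph{abelian} if any two of its elements commute. For a subspace $E\subset\R^6$, we regard $\so(E)$ as the set of elements of $\so(6)$ that vanish on $E^\perp$.

\begin{proposition}\label{prop:left}
If $\rank A\geq4$, then $C(A)$ is abelian.
\end{proposition}

\begin{proof}
Suppose first that $\rank A=4$, and let $E$ be the image of $A$, so that $E^\perp=\ker A$. Let $j$ be the largest index with $Ae_j\neq0$. Then $E\subset\R^j$, hence $j\geq4$ and $A=A^{(j)}$. Let $u$ be the orthogonal projection of $e_j$ onto $E$. Since $Au=Ae_j$ is nonzero and orthogonal to $u$, we have an orthogonal splitting into three planes
\begin{equation*}
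\R^6=E_1\oplus E_2\oplus E_3,\qquad E_1=\spa\{u,Au\},\quad E_2=E\cap E_1^\perp,\quad E_3=E^\perp,
\end{equation*}
which depends only on $A$.

Let $B\in C(A)$. As $j-1\geq3$, Proposition~\ref{prop:rankone}~(b) applies to $A^{(j)}$ and $B^{(j)}$, and gives $B^{(j)}e_j=\mu Ae_j$ for some $\mu\in\R$. Set $B'=B-\mu A$. Then $B'e_j$ is orthogonal to $\R^j$, and therefore to $E$. Since $B'$ commutes with $A$, it preserves $E$ and $E^\perp$, so $B'u$ is the projection of $B'e_j$ onto $E$. Thus $B'u=0$, and also $B'Au=AB'u=0$. Being skew-symmetric, $B'$ then lies in the abelian algebra $\so(E_2)\oplus\so(E_3)$. We have shown that $C(A)$ is spanned by $A$ and by elements that commute with $A$ and with each other, so it is abelian.

Now suppose that $\rank A=6$. By Proposition~\ref{prop:rankone}~(b),
\begin{equation*}
C(A)=\R A+C_0,\qquad\text{where } C_0=\{B\in C(A):Be_6=0\},
\end{equation*}
and it suffices to show that $C_0$ is abelian. Every $B\in C_0$ vanishes on the $A$-invariant subspace $F=\spa\{e_6,Ae_6,A^2e_6,\dots\}$, whose dimension is even because $A$ is invertible and skew-symmetric. If $\dim F\geq4$, then $C_0$ is contained in $\so(F^\perp)$, which is abelian.

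If $\dim F=2$, write $A=A_F+A'$, where $A_F\in\so(F)$ and $A'\in\so(F^\perp)$ has rank $4$. Since $e_6\in F$, we have $A_F^{(5)}=0$ and $F^\perp\subset\R^5$, so $A'=A^{(5)}$. Every $B\in C_0$ satisfies $B=B^{(5)}$, and it follows that $C_0\subset C(A')$. The latter is abelian by the first case.
\end{proof}

\subsection{The right chain}
We now bring in the subgroup $\sK$ and the admissible element.

\begin{proposition}\label{prop:key}
Let $Z$ be admissible, let $p\in\sG$, and let $X\in\fg$ be nonzero with $Q(X,Z)=0$. Then the subspace
\begin{equation*}
N:=\big\{Y\in\fg: Q(Y,Z)=0 \text{ and } [\widehat X,\widehat Y]=0\big\}
\end{equation*}
has dimension at most $2$.
\end{proposition}

\begin{proof}
Write $Z=iS$. The Hermitian matrix $S$ has trace zero and is positive definite on $\C^3$. Notice that $X\in N$, and that every $Y\in N$ satisfies $[X,Y]=0$ and $[X_\fk,Y_\fk]=0$. By Proposition~\ref{prop:rankone}~(a),
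\begin{equation}\label{eq:line}
w(X)\neq0\quad\Longrightarrow\quad w(N)=\R\,w(X).
\end{equation}

We claim that $N$ is abelian. Let $A=\varphi(\Ad_pX)$. By \eqref{eq:five}, we have $\varphi(\Ad_pN)\subset C(A)$, so if $\rank A\geq4$ the claim follows from Proposition~\ref{prop:left}. Otherwise $\rank A=2$, and by \eqref{eq:rank2} there is an orthogonal splitting $\C^4=P_+\oplus P_-$ into complex planes such that $X=\pm i\lambda$ on $P_\pm$, with $\lambda>0$.

In this case $w(X)\neq0$. Indeed, if $\varepsilon_4$ were an eigenvector of $X$, then one of the planes $P_\pm$ would be contained in $\C^3$. Denoting by $\Pi$ the orthogonal projection onto that plane, we would have $X=\pm i\lambda(2\Pi-\id)$, and hence
\begin{equation*}
Q(X,Z)=\pm2\lambda\tr(\Pi S)\neq0,
\end{equation*}
contrary to our assumption. Therefore, the components $v_\pm\in P_\pm$ of $\varepsilon_4$ are both nonzero. Moreover, \eqref{eq:line} gives $N=\R X+N_0$, where $N_0=\{Y\in N:w(Y)=0\}$. Each $Y\in N_0$ preserves $P_\pm$ and has $\varepsilon_4$ as an eigenvector, so it also has $v_+$ and $v_-$ as eigenvectors. Being skew-Hermitian, it then preserves each of the four lines $\C v_\pm$ and $P_\pm\cap v_\pm^\perp$. Thus $X$ and all elements of $N_0$ are diagonal in a common basis, which proves the claim.

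Suppose now that $\dim N\geq3$. Since $N$ is abelian, there is a unitary basis $v_1,\dots,v_4$ of $\C^4$ that diagonalizes all of its elements. By dimension, $N$ consists of \emph{all} elements of $\su(4)$ that are diagonal in this basis. As $Q(N,Z)=0$, the four numbers $\langle Sv_r,v_r\rangle$ are equal, and they vanish because $\tr S=0$. Since $S$ is positive definite on $\C^3$, no $v_r$ lies in $\C^3$, that is,
\begin{equation*}
\langle\varepsilon_4,v_r\rangle\neq0,\qquad r=1,\dots,4.
\end{equation*}
Consequently, an element of $N$ that has $\varepsilon_4$ as an eigenvector has four equal eigenvalues, and so it is zero. This means that $w$ is injective on $N$. In particular $w(X)\neq0$, and \eqref{eq:line} gives $\dim N=1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:lower}
For every compact set $\mathcal A$ of admissible elements, there exists $\delta>0$ with the following property. If $\sH\subset\sK$ is a closed subgroup whose Lie algebra intersects $\mathcal A$, then $g_\sH$ has $\sec\geq0$ and $\Ric_2\geq\delta$.
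\end{corollary}

\begin{proof}
Consider the set of all $(Z,p,X,Y,Y')\in\mathcal A\times\sG\times\fg^3$ such that $X,Y,Y'$ are $Q$-orthogonal to $Z$ and $\widehat X,\widehat Y,\widehat Y'$ are orthonormal. This set is closed, and it is compact because $Q(X,X)\leq\|\widehat X\|^2$. On it, the continuous function
\begin{equation*}
f=\tfrac14\big\|[\widehat X,\widehat Y]\big\|^2+\tfrac14\big\|[\widehat X,\widehat Y']\big\|^2
\end{equation*}
has no zeros, since at a zero $X,Y,Y'$ would be three linearly independent elements of the space $N$ in Proposition~\ref{prop:key}. Let $\delta>0$ be its minimum.

If $Z\in\fh\cap\mathcal A$, then by Proposition~\ref{prop:flat} every orthonormal triple $x,y,z$ at $p\sH$ lifts to a triple $\widehat X,\widehat Y,\widehat Y'$ as above, and $\sec_{g_\sH}(x,y)+\sec_{g_\sH}(x,z)\geq f\geq\delta$. The inequality $\sec\geq0$ is contained in \eqref{eq:oneill}.
\end{proof}

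Taking $\mathcal A$ to be a single point, we obtain the first statement of the Theorem in the Introduction.

\section{Third step: varying the subgroup}\label{sec:top}

\subsection{Upper bounds}
The upper bounds in \eqref{eq:bounds} hold for all quotients at once.

\begin{proposition}\label{prop:upper}
There are constants $\Lambda_0$ and $D_0$ such that $\sec_{g_\sH}\leq\Lambda_0$ and $\diam(\sG/\sH,g_\sH)\leq D_0$ for every closed subgroup $\sH\subset\sK$.
\end{proposition}

\begin{proof}
Take $D_0=\diam(\sG,g)$. For $W\in\fk$, let $W^*$ be the corresponding action field of the right $\sK$-action, and set $\theta_W=g(W^*,\cdot)$. If $W\neq0$, then $W^*$ has no zeros. By compactness and linearity in $W$, there is a constant $c$ such that
\begin{equation*}
|\dd\theta_W(x,y)|\leq c\,\|W^*_p\|_g
\end{equation*}
for all $W\in\fk$, all $p\in\sG$ and all unit vectors $x,y\in T_p\sG$.

Let $x,y$ be local orthonormal horizontal fields for $(\sG,g)\to\sG/\sH$. Choose $W\in\fh$ such that $W^*_p$ is the vertical part of $[x,y]_p$. Since $\theta_W$ vanishes on horizontal vectors,
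\begin{equation*}
\|W^*_p\|_g^2=\theta_W([x,y])_p=-\dd\theta_W(x,y)_p\leq c\,\|W_p^*\|_g.
\end{equation*}
Hence $\|W^*_p\|_g\leq c$, and the Gray--O'Neill formula shows that we may take $\Lambda_0=\max\sec_g+\tfrac34c^2$.
\end{proof}

\subsection{Cohomology in low degrees}
Let $\sT\subset\sG$ be a torus of diagonal matrices, and let $x_1,\dots,x_4\in H^2(B\sT;\Z)$ be the weights of its action on $\C^4$. The following computation is classical.

\begin{proposition}\label{prop:cohom}
The manifold $\sG/\sT$ is simply connected, and the classifying map $\sG/\sT\to B\sT$ induces isomorphisms
\begin{equation*}
H^2(\sG/\sT;\Z)\cong H^2(B\sT;\Z),\qquad H^4(\sG/\sT;\Z)\cong H^4(B\sT;\Z)/\Z q,
\end{equation*}
where $q=\tfrac12(x_1^2+x_2^2+x_3^2+x_4^2)$.
\end{proposition}

\begin{proof}
The first claim holds because $\sG$ is simply connected and $\sT$ is connected. Consider the Serre spectral sequence of $\sG\to\sG/\sT\to B\sT$. The ring $H^*(\sG;\Z)$ is an exterior algebra on generators of degrees $3$, $5$ and $7$, and the first generator transgresses, up to sign, to the second Chern class $\sum_{r<s}x_rx_s$, see Borel~\cite{borel}. This class equals $-q$, since $\sum_rx_r=0$. As $H^*(B\sT;\Z)$ is concentrated in even degrees, the only nonzero terms of total degree $2$ or $4$ lie on the bottom row, and the above transgression is the only differential that reaches them.
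\end{proof}

\subsection{Circles}
For an integer $m\geq1$, let
\begin{equation*}
\sS^1_m=\big\{\diag(z^m,z^m,z^{m+1},z^{-3m-1}):|z|=1\big\}\subset\sK.
\end{equation*}
This parametrization is injective, since $m$ and $m+1$ are coprime. By Proposition~\ref{prop:cohom}, the $14$-manifold $M_m=\sG/\sS^1_m$ is simply connected, and $H^4(M_m;\Z)$ is cyclic of order
\begin{equation*}
\tfrac12\big(2m^2+(m+1)^2+(3m+1)^2\big)=6m^2+4m+1.
\end{equation*}
Thus, no two of the manifolds $M_m$ are homotopy equivalent.

\subsection{Two-dimensional tori}
By classical theorems of Dirichlet and Fermat, there are infinitely many primes $\ell\equiv1\pmod3$, and each of them can be written as $\ell=u^2+uv+v^2$ with $u,v\in\Z$. Fix one such expression for each $\ell$, and consider the $2$-torus
\begin{equation*}
\sT^2_\ell=\big\{\diag(z_1z_2^{u},\,z_1z_2^{v},\,z_1z_2^{-u-v},\,z_1^{-3}):|z_1|=|z_2|=1\big\}\subset\sK.
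\end{equation*}
The $13$-manifold $N_\ell=\sG/\sT^2_\ell$ is simply connected. In the basis $s,t$ of $H^2(B\sT^2_\ell;\Q)$ determined by $z_1,z_2$, the weights are $s+ut$, $s+vt$, $s-(u+v)t$ and $-3s$. By Proposition~\ref{prop:cohom}, the kernel of the cup product
\begin{equation*}
\operatorname{Sym}^2H^2(N_\ell;\Q)\longrightarrow H^4(N_\ell;\Q)
\end{equation*}
is the line spanned by $q=6s^2+\ell t^2$.

As in Totaro~\cite{totaro}, we distinguish these rings by a determinant. The determinant of a binary quadratic form changes by a nonzero square under a change of basis, and also under multiplication of the form by a nonzero scalar. Therefore, the class of $6\ell$ in $\Q^*/(\Q^*)^2$ is an invariant of the graded ring $H^*(N_\ell;\Q)$. These classes are distinct for distinct primes $\ell$, so no two of the manifolds $N_\ell$ are rationally homotopy equivalent.

\smallskip
We can now finish the proof of the Theorem in the Introduction. The segment
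\begin{equation*}
\mathcal A=\big\{i\diag(1,1,1+\tau,-3-\tau):0\leq\tau\leq1\big\}
\end{equation*}
is a compact set of admissible elements. It intersects the Lie algebra of $\sS^1_m$ at $\tau=1/m$, and that of $\sT^2_\ell$ at $\tau=0$. Let $\delta$ be given by Corollary~\ref{cor:lower}, and $\Lambda_0,D_0$ by Proposition~\ref{prop:upper}. Then the metrics $\delta\, g_\sH$ on all the manifolds $M_m$ and $N_\ell$ satisfy \eqref{eq:bounds}, with $\Lambda=\Lambda_0/\delta$ and $D=\sqrt\delta\,D_0$. This proves (i) and (ii).\qed

\section{Remarks on the construction}\label{sec:remarks}

In the first two remarks we use a theorem of Tapp~\cite{tapp}: under a Riemannian submersion from a compact Lie group with a bi-invariant metric, every horizontal flat plane projects to a flat plane. Thus $[\widehat X,\widehat Y]=0$ is also sufficient for the left side of \eqref{eq:oneill} to vanish.

\subsection{Admissibility is necessary}
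Let $\sH$ be a circle generated by $Z=iS$, where $S=\diag(a_1,a_2,a_3,a_4)$, and suppose that neither $Z$ nor $-Z$ is admissible. We claim that $g_\sH$ does not have $\Ric_2>0$.

There is a unit vector $v_1\in\C^3$ with $\langle Sv_1,v_1\rangle=0$. A Hermitian form of trace zero has zero diagonal in some unitary basis, so $v_1$ extends to a unitary basis of $\C^4$ in which $S$ has zero diagonal. The corresponding Cartan subalgebra $\mathfrak a$ is orthogonal to $Z$. It contains the element $X$ that equals $3i$ on $\C v_1$ and $-i$ on $v_1^\perp$. Since $X\in\fk$, we have $[X_\fk,Y_\fk]=[X,Y]_\fk=0$ for all $Y\in\mathfrak a$. Choosing $p$ such that $\varphi(\Ad_p\mathfrak a)$ is the block diagonal Cartan subalgebra of $\so(6)$, we see that \eqref{eq:five} holds for all $Y\in\mathfrak a$, which proves the claim.

Hence, for circles, our condition is sharp. It plays the role of the condition $pq>0$ for the Aloff--Wallach spaces $\SU(3)/\sS^1_{p,q}$.

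\subsection{The role of the diagonal $\SO(3)$}
Consider the two commuting copies of $\su(2)$ in $\fg$ that act on $\spa\{\varepsilon_1,\varepsilon_4\}$ and on $\spa\{\varepsilon_2,\varepsilon_3\}$. Let $X\neq0$ belong to the first copy and $Y$ to the second, both with zero diagonal. These elements are horizontal for every torus of diagonal matrices, and $X_\fk=0$.

For a suitable $p$, the map $\varphi\circ\Ad_p$ takes the two copies of $\su(2)$ to the two ideals of $\so(4)$. All the equations \eqref{eq:five} with $j\neq3$ then hold for a $2$-dimensional space of elements $Y$. So $\Ric_2>0$ would fail for torus quotients if the factor $\sL_3$ were omitted. Since each ideal projects isomorphically onto $\so(3)$, the equation with $j=3$ leaves at most one line of such $Y$, just as in the deformation of $S^2\times S^2$ in \cite{mueter}.

\subsection{Nearby metrics}
Brendle and Hung \cite{bh} obtained $\sec>0$ on $S^2\times S^2$ by perturbing M\"uter's metric, which has $\sec\geq0$ and $\Ric_2>0$. No such perturbation exists for our metrics on $M_m$, with at most finitely many exceptions. Indeed, if the metric on $M_m$ is a $C^2$-limit of positively curved metrics, then $M_m$ carries a metric with $0<\sec\leq\Lambda+1$ and $\diam\leq D+1$. By the theorems of Klingenberg and Cheeger recalled in the Introduction, this can happen only for finitely many $m$.

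\section{Other manifolds with $\Ric_2>0$}\label{sec:other}

The center of $\sK\cong\U(3)$ is the circle generated by the admissible element $i\diag(1,1,1,-3)$. Therefore, the Theorem applies to every closed subgroup of $\sK$ that contains the center, whether or not it is abelian or connected. We record two consequences.

\begin{proposition}\label{prop:flags}
The flag manifolds $\SU(4)/\sT^3$ and $\SU(4)/\sS(\U(2)\times\U(1)\times\U(1))$ admit metrics with $\sec\geq0$ and $\Ric_2>0$.
\end{proposition}

\begin{proof}
Both isotropy groups lie in $\sK$ and contain its center.
\end{proof}

The first of these manifolds has $b_2=3$, by Proposition~\ref{prop:cohom}. The second is the projectivized tangent bundle of $\C P^3$, on which a homogeneous metric with $\Ric_4>0$ was found in \cite{dgm}.

\begin{proposition}\label{prop:pi1}
Every finite subgroup $\Gamma\subset\PU(3)$ is the fundamental group of a closed orientable $14$-manifold with $\sec\geq0$ and $\Ric_2>0$.
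\end{proposition}

\begin{proof}
Let $\sH$ be the preimage of $\Gamma$ under the projection $\sK\to\PU(3)$. Its identity component $\sH_0$ is the center of $\sK$, so the Theorem applies to $\sG/\sH$. This manifold is the quotient of the simply connected manifold $\sG/\sH_0$ by a free action of $\Gamma$. The action preserves orientation, because it extends to the connected group $\PU(3)$.
\end{proof}

Examples of such groups are $\Z_r\oplus\Z_s$ for all $r,s\geq1$, and the simple groups $A_6$ and $\mathsf{PSL}(2,\mathbb F_7)$. If $\Gamma$ is nontrivial, then Synge's Theorem shows that the manifold in Proposition~\ref{prop:pi1} carries no metric with $\sec>0$.

\begin{thebibliography}{99}

\bibitem{aw} S.~Aloff and N.~Wallach, \emph{An infinite family of distinct $7$-manifolds admitting positively curved Riemannian structures}, Bull. Amer. Math. Soc. \textbf{81} (1975), 93--97.

\bibitem{baz} Ya.~V. Bazaikin, \emph{On a certain family of closed $13$-dimensional Riemannian manifolds of positive curvature}, Siberian Math. J. \textbf{37} (1996), 1068--1085.

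\bibitem{borel} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953), 115--207.

\bibitem{bh} S.~Brendle and P.-K. Hung, \emph{A metric on $S^2\times S^2$ with positive sectional curvature}, arXiv:2608.19068.

\bibitem{cheegerfin} J.~Cheeger, \emph{Finiteness theorems for Riemannian manifolds}, Amer. J. Math. \textbf{92} (1970), 61--74.

\bibitem{cheeger} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

\bibitem{ddgr} J.~DeVito, M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro and A.~Rodr\'iguez-V\'azquez, \emph{Positive $\Ric_2$ curvature on products of spheres and their quotients via intermediate fatness}, arXiv:2410.18846.

\bibitem{ddgrnormal} J.~DeVito, M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro and A.~Rodr\'iguez-V\'azquez, \emph{Normal homogeneous spaces with positive second intermediate Ricci curvature}, arXiv:2612.38795.

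\bibitem{dgm} M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro and L.~Mouill\'e, \emph{Infinite families of manifolds of positive $k^{\mathrm{th}}$-intermediate Ricci curvature with $k$ small}, Math. Ann. \textbf{386} (2023); arXiv:2012.11640.

\bibitem{esch} J.-H. Eschenburg, \emph{New examples of manifolds with strictly positive curvature}, Invent. Math. \textbf{66} (1982), 469--480.

\bibitem{fr} F.~Fang and X.~Rong, \emph{Curvature, diameter, homotopy groups, and cohomology rings}, Duke Math. J. \textbf{107} (2001), 135--158.

\bibitem{grove} K.~Grove, \emph{Critical point theory for distance functions}, Proc. Sympos. Pure Math. \textbf{54}, Part 3, Amer. Math. Soc., 1993, 357--385.

\bibitem{herrmann} M.~Herrmann, \emph{Homogeneous spaces, curvature and cohomology}, arXiv:1411.1960.

\bibitem{kling} W.~Klingenberg, \emph{Contributions to Riemannian geometry in the large}, Ann. of Math. \textbf{69} (1959), 654--666.

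\bibitem{mueter} M.~M\"uter, \emph{Kr\"ummungserh\"ohende Deformationen mittels Gruppenaktionen}, Ph.D. thesis, Universit\"at M\"unster, 1987.

\bibitem{oneill} B.~O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. \textbf{13} (1966), 459--469.

\bibitem{peters} S.~Peters, \emph{Cheeger's finiteness theorem for diffeomorphism classes of Riemannian manifolds}, J. Reine Angew. Math. \textbf{349} (1984), 77--82.

\bibitem{tapp} K.~Tapp, \emph{Flats in Riemannian submersions from Lie groups}, Asian J. Math. \textbf{13} (2009), 459--464.

\bibitem{totaro} B.~Totaro, \emph{Curvature, diameter, and quotient manifolds}, Math. Res. Lett. \textbf{10} (2003), 191--203.

\bibitem{wilking} B.~Wilking, \emph{Manifolds with positive sectional curvature almost everywhere}, Invent. Math. \textbf{148} (2002), 117--141.

\end{thebibliography}

\end{document}
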